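# A Two-Coloring Is All You Need: A Short Proof of the Random Dictator Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker guesses a binary state from the recommendations of $n$ symmetric agents. She knows how reliable each agent is, but an adversary chooses the correlation among them. Arieli, Babichenko, Talgam-Cohen and Zabarnyi proved that, for large enough $n$, following a uniformly random agent is the unique regret-minimizing rule.

We give a short, self-contained proof over their full range of parameters. For any rule, a two-coloring of the possible vote counts yields an information structure under which the rule's regret equals the claimed optimum plus nonnegative terms. Optimality, uniqueness and the value all follow from this identity.

## 1 Introduction

A patient who collects several medical opinions may know how often each doctor is right. She seldom knows whether the doctors tend to be wrong together, and the best way to combine their advice depends on exactly this. The *robust* approach judges a combination rule by its performance under the least favorable correlation. Under the *minimax* paradigm [8], performance is the probability of deciding correctly. Under the *regret* paradigm [7], it is measured against someone who knows the correlation.

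Arieli, Babichenko, Talgam-Cohen and Zabarnyi [3] showed that with sufficiently many symmetric agents, regret is minimized by the *random dictator* rule [5], and by no other rule. This paper gives a simpler proof of their theorem.

### 1.1 The Information Aggregation Setting

**A leading example.** A *decision maker (DM)* must decide whether a shipment is sound. Each of $n$ inspectors approves or rejects it, and the DM is told the number of approvals. All inspectors have the same known error rates. They may, however, share samples or equipment in ways the DM cannot see. An *aggregation rule* converts the number of approvals into a probability of accepting the shipment. Its *regret* is the largest amount, over all correlations, by which it is less accurate than a DM who knows the correlation.

### 1.2 Outline of the Main Results

The random dictator errs with the same probability $R$ under every correlation. The task is therefore to show that every other rule errs with probability above $R$ under some correlation in which the vote count reveals the state.

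The proof in [3, Appendix B] has four stages:

1. A lemma compares a rule with a linear rule, given four suitable vote counts.
2. A four-case analysis finds these counts.
3. An optimization over linear rules identifies the random dictator.
4. A separate argument for uniqueness reopens the cases and replaces one of the four counts.

We replace these stages by one construction and one identity (Theorem 3.1). We color *every* vote count according to whether the rule lies above or below its chord, and let each state use one color. The regret under this structure is $R$ plus terms that measure how far the rule is from the random dictator. The same construction gives the results of [3] on the approximation ratio and on general state spaces (Section 4).

### 1.3 Related Work

The closest work is [3]; our comparisons and numbering refer to its arXiv version of November 15, 2023. The theorem is due to its authors, as are three ideas that we use:

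- comparing a rule with its chord;
- giving the two states disjoint supports;
- the special role of the two lowest and two highest vote counts.

Restricted to those four counts, our coloring reproduces their four cases. What we add is the coloring of all counts at once and the resulting exact identity. The fact that only the mean of the vote count is constrained in each state is due to Arieli and Babichenko [1]. We include its one-line proof.

De Oliveira, Ishii and Lin [4] study unknown correlation under the minimax paradigm, and show that for a binary state and action it is optimal to rely on one best source. Arieli, Babichenko and Smorodinsky [2] apply regret to the aggregation of probabilistic forecasts. Guo and Kong [6] add dishonest experts to the model of [3], and show that a truncated random dictator is optimal when these experts are few. Their lower bound comes from a single hard instance, which uses the dishonest experts; for the honest case they cite [3]. No single instance can work in the honest case, since against a fixed correlation the Bayesian rule has zero regret.

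**Paper organization.** Section 2 sets up the model and Section 3 proves the theorem. Section 4 treats the extensions, and Section 5 concludes.

## 2 Preliminaries

### 2.1 Setting

The *state* $\omega\in\{0,1\}$ equals $1$ with probability $\mu\in(0,1)$. Each agent $i\in\{1,\dots,n\}$ receives a *signal* $s_i\in\{L,H\}$ and reports it truthfully. Both signals have positive probability. Every agent's posterior probability of $\omega=1$ is $p_1$ after $L$ and $p_2$ after $H$, where $p_1<\frac12<p_2$.

By Bayes' rule, specifying $p_1,p_2$ is equivalent to specifying
$$a:=\Pr[s_i=H\mid\omega=0],\qquad b:=\Pr[s_i=H\mid\omega=1].$$
An *information structure* $\pi$ is any joint distribution of $(\omega,s_1,\dots,s_n)$ consistent with $\mu,a,b$. The assumption on the posteriors says that the following two numbers are positive:
$$
\begin{aligned}
\alpha&:=(1-\mu)(1-a)-\mu(1-b)=\Pr[s_i=L]\,(1-2p_1),\\
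\beta&:=\mu b-(1-\mu)a=\Pr[s_i=H]\,(2p_2-1).
\end{aligned}
$$

### 2.2 Information Aggregation

The DM sees the fraction $\nu$ of $H$ reports, a point of the grid $G:=\{0,\frac1n,\dots,1\}$. An *aggregation rule* is a function $f:G\to[0,1]$, where $f(\nu)$ is the probability of guessing $\omega=1$. The *random dictator* is the rule $d(\nu):=\nu$.

Let $X$ and $Y$ be distributed as $\nu$ given $\omega=0$ and given $\omega=1$, respectively. Then $\mathbb E X=a$ and $\mathbb E Y=b$. Conversely, any $G$-valued $X,Y$ with these means come from an information structure: draw $\nu$ as $X$ or $Y$ according to the state, and send $H$ to a uniformly random set of $n\nu$ agents.

The rule $f$ guesses wrongly with probability
$$\mathrm{Err}(f,\pi):=(1-\mu)\,\mathbb E f(X)+\mu\,\bigl(1-\mathbb E f(Y)\bigr).\tag{1}$$
In particular, under every $\pi$ the random dictator errs with probability
$$R:=(1-\mu)a+\mu(1-b).$$

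### 2.3 Regret

A *Bayesian DM* knows $\pi$, and so errs with probability $\mathrm{Err}^*(\pi):=\min_g\mathrm{Err}(g,\pi)$. Define
$$\mathrm{Reg}(f):=\max_\pi\,\bigl[\mathrm{Err}(f,\pi)-\mathrm{Err}^*(\pi)\bigr],\qquad \mathrm{Reg}:=\min_f\mathrm{Reg}(f).$$
Call $\pi$ *revealing* if $X$ and $Y$ have disjoint supports. In that case $\mathrm{Err}^*(\pi)=0$.

## 3 Main Result

**Theorem 3.1** ([3, Theorem 4.3]). *If $\frac1n\le a<b\le\frac{n-1}n$, then the random dictator is the only rule that minimizes regret, and*
$$\mathrm{Reg}=R=1-(1-\mu)(1-a)-\mu b.$$

Thus, for fixed $0<a<b<1$, the conclusion holds for every $n\ge\max\{\frac1a,\frac1{1-b}\}$.

The idea is that the adversary turns every deviation from linearity into an error. Where a rule lies above its chord it leans toward guessing $1$, so she uses that count only in state $0$. Where it lies below, she uses the count only in state $1$. The two endpoints lie on the chord, so she can hand each to whichever state needs it to reach the required mean.

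**Proof.** Since $d$ always errs with probability $R$, we have $\mathrm{Reg}(d)\le R$. It remains to find, for each rule $f$, a revealing $\pi$ with $\mathrm{Err}(f,\pi)\ge R$, where equality is possible only for $f=d$. The hypothesis forces $n\ge3$.

*The coloring.* Write $f=\ell+h$, where $\ell(x):=(1-x)f(0)+xf(1)$ is the chord of $f$. Then $h(0)=h(1)=0$. Split $G$ into two classes $A$ and $B$:

- A point $0<x<1$ goes to $A$ if $h(x)>0$, or if $h(x)=0$ and $x>\frac12$. Otherwise it goes to $B$.
- Each endpoint goes to the class that does not contain its neighbor.

Then $h\ge0$ on $A$ and $h\le 0$ on $B$. Each class contains one of $0,\frac1n$ and one of $\frac{n-1}n,1$, so
$$\min A\le a<\max A,\qquad \min B<b\le\max B.$$

*The structure.* Obtain $X$ by mixing the uniform distribution on $A$ with a point mass at $\min A$ or at $\max A$, so that the mean is $a$. The support of $X$ is all of $A$ unless $a=\min A$. In the same way obtain $Y$ on $B$ with mean $b$; its support is all of $B$ unless $b=\max B$. The resulting $\pi$ is revealing.

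Substitute $\mathbb Ef(X)=\ell(a)+\mathbb E|h(X)|$ and $\mathbb Ef(Y)=\ell(b)-\mathbb E|h(Y)|$ into (1):
$$\boxed{\ \mathrm{Err}(f,\pi)=R+\alpha f(0)+\beta\bigl(1-f(1)\bigr)+(1-\mu)\,\mathbb E|h(X)|+\mu\,\mathbb E|h(Y)|.\ }\tag{2}$$
Every term is nonnegative, so $\mathrm{Err}(f,\pi)\ge R$.

*Equality.* If $\mathrm{Err}(f,\pi)=R$, then $f(0)=0$, $f(1)=1$, and $h$ vanishes on the supports of $X$ and $Y$. We cannot have $a=\min A$: this would mean $X\equiv\frac1n\in A$, and $\frac1n<\frac12$ belongs to $A$ only when $h(\frac1n)>0$. Likewise $b\ne\max B$, since $\frac{n-1}n>\frac12$ belongs to $B$ only when $h(\frac{n-1}n)<0$. So the two supports cover $G$, and $h\equiv0$. Hence $f=\ell=d$. ∎

**Majority aggregation.** To illustrate, let $n=5$, $\mu=\frac12$, $a=\frac25$ and $b=\frac35$, and let $f$ be the majority rule. Its chord is $d$, and the construction gives the following.

| $\nu$ | $0$ | $1/5$ | $2/5$ | $3/5$ | $4/5$ | $1$ |
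|---|---|---|---|---|---|---|
| $h(\nu)$ | $0$ | $-1/5$ | $-2/5$ | $2/5$ | $1/5$ | $0$ |
| class | $A$ | $B$ | $B$ | $A$ | $A$ | $B$ |
| $\Pr[X=\nu]$ | $3/7$ | $0$ | $0$ | $2/7$ | $2/7$ | $0$ |
| $\Pr[Y=\nu]$ | $0$ | $2/7$ | $2/7$ | $0$ | $0$ | $3/7$ |

The Bayesian DM never errs. The majority errs with probability $\frac47=\frac25+\frac6{35}$, in agreement with (2).

## 4 Extensions

Both results below appear in [3]. We show that they also follow from the coloring.

### 4.1 Minimax and Approximation Ratio

The *minimax guarantee* of $f$ is $\min_\pi\,(1-\mathrm{Err}(f,\pi))$. Its *approximation ratio* is $\min_\pi\frac{1-\mathrm{Err}(f,\pi)}{1-\mathrm{Err}^*(\pi)}$.

**Proposition 4.1.** *If $\frac1n\le a<b\le\frac{n-1}n$, then each of these two quantities has maximum $1-R$, attained only by the random dictator.*

**Proof.** For $d$, both are at least $1-R$. For any $f$, the revealing structure built above bounds both by $1-\mathrm{Err}(f,\pi)$. This is at most $1-R$, and strictly less unless $f=d$. ∎

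### 4.2 Arbitrary State Space and Utilities

Now let $\omega$ range over a finite set, with prior probabilities $\mu_\omega>0$, and put $a_\omega:=\Pr[s_i=H\mid\omega]$. The DM either abstains and gets $0$, or acts and gets $u(\omega)$. A rule $f$ gives the probability of acting. Its utility is $U(f,\pi):=\mathbb E[u(\omega)f(\nu)]$, and its regret is $\max_\pi[\max_gU(g,\pi)-U(f,\pi)]$.

Assume that a single agent strictly prefers to abstain after $L$ and to act after $H$. That is,
$$\alpha:=-\sum_\omega\mu_\omega(1-a_\omega)u(\omega)>0,\qquad\beta:=\sum_\omega\mu_\omega a_\omega u(\omega)>0.$$
Let $W:=\sum_\omega\mu_\omega\max\{u(\omega),0\}$ be the utility of a DM who sees the state.

**Theorem 4.2** ([3, Theorem 6.2]). *If $\frac1n\le a_\omega\le\frac{n-1}n$ for all $\omega$, then the random dictator is the only rule that minimizes regret, and its regret is $W-\beta$.*

The states in which acting is harmful use the class $A$, and the others use $B$. Appendix A gives the details.

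## 5 Conclusions and Future Work

The random dictator theorem reduces to identity (2). A rule pays for its deviations from the random dictator at the two unanimous counts, and it pays for its deviations from linearity at the other counts.

The proof depends on there being two actions, so that each deviation from the chord has a sign. It would be interesting to find a substitute for the coloring when there are three or more actions, a setting left open in [3].

## Appendix A: Proof of Theorem 4.2

Under every $\pi$, the random dictator earns $\beta$ and no rule earns more than $W$. So the regret of $d$ is at most $W-\beta$.

We first find states $\omega_0,\omega_1$ with $u(\omega_0)<0<u(\omega_1)$ and $a_{\omega_0}<a_{\omega_1}$. Since $\alpha>0$, some state has $u<0$. Among such states, let $\omega_0$ minimize $a_\omega$, and put $c:=a_{\omega_0}$. Then
$$\sum_\omega\mu_\omega u(\omega)(a_\omega-c)=c\alpha+(1-c)\beta>0.$$
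States with $u\le0$ contribute nonpositive terms, so some $\omega_1$ has $u(\omega_1)>0$ and $a_{\omega_1}>c$.

Fix $f$, and take $\ell,h,A,B,X,Y$ from the proof of Theorem 3.1 with $a=a_{\omega_0}$ and $b=a_{\omega_1}$. Draw $\nu$ as $X$ in state $\omega_0$ and as $Y$ in state $\omega_1$. In any other state $\omega$, draw $\nu$ with mean $a_\omega$, from $A$ if $u(\omega)<0$ and from $B$ otherwise. This is possible because the convex hull of each class contains $[\frac1n,\frac{n-1}n]$. As in Section 2.2, these choices define an information structure $\pi$.

Acting exactly when $\nu\in B$ earns $W$. Moreover, $U(\ell,\pi)=\beta f(1)-\alpha f(0)$, and $u(\omega)h(\nu)\le0$ always. Hence the regret of $f$ is at least
$$W-U(f,\pi)=(W-\beta)+\alpha f(0)+\beta\bigl(1-f(1)\bigr)+\mathbb E\,|u(\omega)h(\nu)|\ \ge\ W-\beta.$$
Equality forces $f(0)=0$ and $f(1)=1$, and forces $h$ to vanish on the supports of $X$ and $Y$. By the last paragraph of the proof of Theorem 3.1, $f=d$. ∎
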